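# Surface Induced Finite Size Effects up to the Corner Filling Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first order transition of a low temperature, possibly asymmetric Ising model in a cube of side $L$, in dimension $d\ge2$, with a field $\eta$ on the walls. A broken bond costs $J$, so that $\eta=0$ gives free and $\eta=J$ gives minus boundary conditions. Borgs and Kotecký proved a hyperbolic tangent law for the magnetization, with a shift of order $1/L$, when $\eta$ is a small fraction of $J$. They left larger fields open. We extend their law, with the full volume, surface, ..., corner expansion, to a range of fields that is asymptotically optimal. For the nearest neighbor model and large $J$, it holds if $\eta\le J-s_d-\varepsilon$ and fails if $\eta\ge J-s_d+\varepsilon$. Here $s_d$ is the entropy of stepped surfaces, with $s_2=\log2$ and $s_3=0.323\ldots$. We also show that for every $\eta$ the transition has width $L^{-d}$, and that its shift saturates near $dJ/L$.

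## 1. Introduction

The rounding of a first order transition in a finite sample was first described by Imry, Fisher and Berker, Privman and Fisher, Binder and Landau, and others. For periodic boundary conditions, a rigorous theory was given in [BK90]. Free surfaces were discussed heuristically by Privman and Rudnick [PR90] and rigorously by Borgs and Kotecký [BK95], where references to the early work may be found.

For two phases, the result of [BK95] is that, up to exponentially small errors,
$$Z(L,h)\cong e^{-F_+(L,h)}+e^{-F_-(L,h)},\tag{1.1}$$
where $F_\pm$ are sums of volume, surface, ..., corner terms. The magnetization then passes from $m_-$ to $m_+$ along a hyperbolic tangent of width $L^{-d}$, centered at
$$h_\chi(L)\cong h_t+\frac{\tau_+-\tau_-}{m_+-m_-}\,\frac{2d}{L},\tag{1.2}$$
where $\tau_\pm$ are the surface free energies. The proof needs almost neutral walls. The constant $\gamma_0$ in [BK95, (4.47b)] is below $1/298$ for $d=2$ and below $1/618$ for $d=3$, which confines a wall field to less than one percent of $J$. Larger fields are set aside in Remark vi) of Section 2.3 of that paper, because of wetting.

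Subsequent work has treated the two ends of the range. The theory for weak boundary conditions was carried over to the Potts model in [BKM02]. For the nearest neighbor Ising model with minus boundary conditions, Martirosyan [M87] and Schonmann [S94] located the low temperature crossover on the scale $1/L$. In two dimensions, Schonmann and Shlosman [SS96] found its exact position on that scale, and Kotecký and Medveď [KM01] studied its rounding.

Here we determine how far (1.1) extends. It does not break down at the wetting point $\eta\approx J$ but earlier, when the corners of the cube fill with the phase preferred by the walls. We prove three results, in every dimension $d\ge2$.

* The formulas (1.1) and (1.2) hold for $0\le\eta\le J-s_d-\varepsilon-C_0\|\kappa\|$, where $\kappa$ is the asymmetric perturbation.
* For all $\eta\ge0$, the transition has width $L^{-d}$ and an approximate tanh profile.
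* For $\kappa=0$ and $\eta\ge J-s_d+\varepsilon$, the magnetization formula of [BK95] is false.

That corners fill before walls are wet goes back to Concus and Finn [CF69]. For a planar Ising corner in zero bulk field, the filling line is known exactly [PWCD01, AM02], and its low temperature limit $J-\eta=\log2$ appears in [DO89]. In $d=3$, Cerf and Kenyon [CK01] showed that the entropy of lozenge tilings gives the first low temperature correction to the surface tension. Together with the Concus–Finn criterion, this suggests the value $s_3$. These works do not address the expansion (1.1).

The difficulty is that near the threshold a corner droplet has weight of order one, however low the temperature. Three steps replace the usual Peierls condition.

1. At the finite volume transition point, the bulk and wall fields together form a lattice divergence, which can be moved onto the contours. This is a discrete form of the vector field method of capillarity theory [F86].
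2. We count nearly monotone contours with their exact exponential rate, uniformly up to walls, edges and corners.
3. We keep corner droplets out of the cluster expansion and sum them separately.

Section 2 defines the model and states Theorems A, B and C. Section 3 introduces contours and states the precise form of (1.1), which is proven in Section 4. Theorem A is derived in Section 5, and Theorems B and C in Section 6. The counting arguments and an induction are deferred to the appendices.

## 2. Field driven transitions with a wall field

### 2.1. Definition of the model

Let $\Lambda=\{1,\dots,L\}^d$ with $d\ge2$. Distances are taken in the maximum norm. A *bond* is a nearest neighbor pair in $\Lambda$. For $\sigma\in\{-1,1\}^\Lambda$, let $\partial\sigma$ be the set of *broken* bonds, those with unequal spins. Let $\nu_x$ be the number of nearest neighbors of $x$ outside $\Lambda$. The reduced Hamiltonian is
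$$H(\sigma)=J|\partial\sigma|-h\sum_x\sigma_x+\sum_{A\subset\Lambda}\kappa_A\prod_{x\in A}\sigma_x+\frac\eta2\sum_x\nu_x\sigma_x .\tag{2.1}$$
The real couplings $\kappa_A$ are translation invariant and vanish if $\operatorname{diam}A>R$, where $R\ge1$ is an integer. We put $\|\kappa\|=\sum_{A\ni0}|\kappa_A|/|A|$. For $\eta=0$ this is the model of [BK95]. By a global spin flip we may assume $\eta\ge0$, so that the walls favor minus.

Let $Z(L,h)=\sum_\sigma e^{-H(\sigma)}$ and $c_j=\partial_h^j\log Z$. The magnetization, susceptibility and Binder cumulant are
$$m=L^{-d}c_1,\qquad \chi=L^{-d}c_2,\qquad U=-c_4/(3c_2^2).$$
The bulk free energy is $f(h)=-\lim L^{-d}\log Z$.

### 2.2. Heuristic background, the constant $s_d$

A *down-set* is a set that contains, with each point $x$, all points $y\le x$ in the coordinatewise order. Write $\mathbf 1=(1,\dots,1)$. A down-set $S\subset\mathbb Z^d$ other than $\emptyset$ and $\mathbb Z^d$ is bounded by a *stepped surface*, with height function
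$$\phi_S(u)=\max\{t\in\mathbb Z:u+t\mathbf 1\in S\},\qquad u\in\mathbb Z^{d-1}\times\{0\}.$$
Neighboring heights differ by at most one. Let $\mathcal N_k$ be the number of restrictions of such functions to a cube of side $k$, counted up to an additive constant. We define
$$s_d=\lim_{k\to\infty}k^{-(d-1)}\log\mathcal N_k .\tag{2.2}$$
The limit exists, being the topological entropy of the shift space formed by the gradients of the $\phi_S$. Any subset of $\{\sum x_i=0\}$ may be added to $\{\sum x_i<0\}$, so $s_d\ge(\log2)/d$. Clearly $s_2=\log2$. In $d=3$, stepped surfaces are lozenge tilings, and [W50, K97]
$$s_3=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|1+e^{is}+e^{it}|\,ds\,dt=0.3230\ldots$$

Consider a minus droplet in the plus phase, shaped as a down-set of size $r$ at a corner of $\Lambda$. It has as many broken bonds as wall contacts. It therefore costs $J-\eta$ per broken bond, while its entropy per broken bond can be as large as $s_d$. At the transition the bulk field is of order $J/L$, which adds a cost of order $Jr^d/L$. So we expect microscopic droplets if $J-\eta>s_d$, and droplets of size $r\sim L/J$ if $J-\eta<s_d$. The latter occupy a positive fraction of the volume.

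### 2.3. Statement of results

We fix $\varepsilon\in(0,1]$ and write $\theta=e^{-J/10}$. The constants $J_0$, $C$, $c>0$ and those in $O(\cdot)$ depend only on $d$, $R$, $\varepsilon$, and on the order of any derivative involved. How large $L$ must be may depend on all parameters. We denote by $h_\chi(L)$ any point where $\chi(L,\cdot)$ attains its maximum over $\mathbb R$.

**Theorem A (Scaling up to the threshold).** *There is a constant $C_0=C_0(d,R)$ with the following property. Let $J\ge J_0$ and*
$$0\le\eta\le J-s_d-\varepsilon-C_0\|\kappa\| .\tag{2.3}$$
*Then $f$ has a kink at a point $h_t$, with $m_\pm:=-f'(h_t\pm0)=\pm1+O(\theta)$. Put $\hat m=(m_+-m_-)/2$ and fix any $\lambda\ge C(1+\eta+\|\kappa\|)$. For large $L$ and $|h-h_t|\le\lambda/L$,*
$$m(L,h)=\frac{m_++m_-}2+\hat m\tanh\bigl(\hat m(h-h_\chi(L))L^d\bigr)+O(\lambda/L),\tag{2.4}$$
$$\chi(L,h)=\hat m^2L^d\cosh^{-2}\bigl(\hat m(h-h_\chi(L))L^d\bigr)+O(\lambda L^{d-1}).\tag{2.5}$$
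*There is a polynomial $\Delta F(L)=2d(\tau_+-\tau_-)L^{d-1}+\cdots$, with $\tau_+-\tau_-=\eta+O(\|\kappa\|+\theta)$, such that*
$$h_\chi(L)=h_t+\frac{\Delta F(L)}{(m_+-m_-)L^d}\bigl(1+O(\lambda/L)\bigr)+O(L^{-2d}).\tag{2.6}$$
*Every maximizer of $U(L,\cdot)$ on $|h-h_t|\le\lambda/L$ equals $h_\chi(L)+O(L^{-2d})$.*

At $\eta=0$, condition (2.3) allows $\|\kappa\|$ of order $J$, as in Theorem A of [BK95].

**Theorem B (Arbitrary wall fields).** *There is $b_0=b_0(d,R)>0$ such that the following holds for $J\ge J_0$, $\|\kappa\|\le b_0J$ and every $\eta\ge0$. Put $\delta=(1+\|\kappa\|)/J$ and $\bar\eta=\min(\eta,J)$. For large $L$ there is a point*
$$h^*(L)=h_t+\frac{d\bar\eta+O(1+\|\kappa\|)}L\tag{2.7}$$
*such that, for all real $h$,*
$$m(L,h)=\tanh\bigl((h-h^*)L^d\bigr)+O(\delta),\qquad L^{-d}\chi(L,h)=\cosh^{-2}\bigl((h-h^*)L^d\bigr)+O(\delta).\tag{2.8}$$
*In particular, $|h_\chi(L)-h^*(L)|\le L^{-d}$.*

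**Theorem C (Breakdown above the threshold).** *Let $\kappa=0$, so that $h_t=0$ and $m_\pm=\pm m^*$. Let $\varepsilon<s_d$, $J\ge J_0$ and $\eta\ge J-s_d+\varepsilon$. Then, for large $L$,*
$$Lh_\chi(L)\le d\bar\eta-cJ^{1-d},\tag{2.9}$$
$$m(L,h)\le m^*-cJ^{-2d-1}\qquad\text{for all }h\le2dJ/L .\tag{2.10}$$

*Remarks.*

i) At $h=2dJ/L$, the bounds (2.9) and (2.10) contradict (2.4). Hence $s_d$ cannot be replaced by a smaller constant in (2.3).

ii) The threshold is also visible in the shift. For $\kappa=0$, Theorem A gives $Lh_\chi(L)\to d\eta+O(Je^{-J/10})$ below the threshold. Above it, the deviation from $d\bar\eta$ is at least a power of the temperature.

iii) The threshold is determined only up to $o(1)$ as $J\to\infty$, and above it the profile is determined only up to the error in (2.8). The $N$-phase models and the local observables of [BK95] are not treated here.

## 3. Contour representation and main theorem

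### 3.1. Contours

For $W\subset\Lambda$, let $\partial W$ be the set of bonds with exactly one end in $W$, and let $a(W)=\sum_{x\in W}\nu_x$. Thus $|\partial W|+a(W)$ is the perimeter of $W$ in $\mathbb Z^d$. With $v=|W|/L^d$, we have
$$|\partial W|\ge v(1-v)L^{d-1},\qquad|\partial W|+a(W)\ge2d|W|^{1-1/d}.\tag{3.1}$$
The second bound is the lattice isoperimetric inequality [BK95, Lemma A.1]. For the first, join each site of $W$ to each site of $\Lambda\setminus W$ by changing the coordinates one after another. No bond is used by more than $L^{d+1}$ of these paths.

A lattice line of $\Lambda$ that meets $W$ either lies in $W$ or contains a bond of $\partial W$. Hence
$$|W|\le2L|\partial W|,\qquad a(W)\le(4d+2)|\partial W|\qquad\text{if }v\le\tfrac12 .\tag{3.2}$$

For $q=\pm1$, let $e_q=-qh+\sum_{A\ni0}\kappa_Aq^{|A|}/|A|$. Flipping the constant configuration $q$ on $W$ costs
$$E_q(W)=J|\partial W|+q\bigl[(e_--e_+)|W|-\eta a(W)\bigr]+r_q(W),\tag{3.3}$$
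where $r_q$ does not depend on $h$ or $\eta$, and
$$|r_q(W)|\le c_R\|\kappa\|\,(|\partial W|+a(W))$$
with $c_R$ depending only on $d$ and $R$. To see this, share each interaction term equally among its sites. Only sites within distance $R$ of the perimeter of $W$ contribute to $r_q$. We set $C_1=(8d+3)c_R$ and $C_0=2C_1$.

A set of bonds has the form $\partial W$ if and only if it contains an even number of bonds of each elementary square. We call such a set a *cut*. Two bonds are *adjacent* if their distance is at most $R$. The connected components of a cut are again cuts, and a nonempty connected cut $\gamma$ is called a *contour*.

A contour splits $\Lambda$ into two sides. The smaller side is $\operatorname{Int}\gamma$, with ties broken arbitrarily. Let $\sigma^\gamma$ equal $-1$ on $\operatorname{Int}\gamma$ and $+1$ elsewhere. Distinct contours are *compatible* if their distance exceeds $R$. Every configuration is uniquely of the form $\pm\prod\sigma^\gamma$, with the product over a compatible family.

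We need three elementary facts.

*Size.* With $C_*=2(R+2)$,
$$\operatorname{diam}(\gamma\cup\operatorname{Int}\gamma)\le C_*|\gamma| .\tag{3.4}$$
Indeed, $\gamma$ lies in a box of side at most $(R+2)|\gamma|$. If this is less than $L/2$, the complement of the box in $\Lambda$ is connected and lies on the larger side. Otherwise (3.4) is trivial.

*Nesting.* If $\gamma,\gamma'$ are compatible, each lies on one side of the other, together with its $R$-neighborhood. The side of $\gamma$ away from $\gamma'$ and the side of $\gamma'$ away from $\gamma$ are disjoint, because their intersection has no boundary bond. It follows that either the two interiors are disjoint, or one contour, say $\gamma'$, lies in $\operatorname{Int}\gamma$ and $\operatorname{Int}\gamma'\subsetneq\operatorname{Int}\gamma$. In the second case we write $\gamma'\prec\gamma$. Such a $\gamma'$ is automatically compatible with every contour that is compatible with $\gamma$ and lies outside $\operatorname{Int}\gamma$.

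*Additivity.* If $\gamma$ is a $\prec$-minimal contour of $\sigma$, then $\sigma\sigma^\gamma$ has a constant value $q$ on the $R$-neighborhood of $\operatorname{Int}\gamma$. Hence $H(\sigma)=H(\sigma\sigma^\gamma)+E_q(\operatorname{Int}\gamma)$.

### 3.2. A substitute for the Peierls condition

Put $t_i(x)=\min(x_i,L+1-x_i)$. Consider a broken bond in direction $i$, with minus end $x$ and plus end $y$. We call it *cheap* if $t_i(x)<t_i(y)$ and $t_i(x)\le L/4$. All other broken bonds are *defects*, and $D(\sigma)$ is their number. Note that $D(\sigma)$ is the sum of $D(\pm\sigma^\gamma)$ over the contours of $\sigma$, with suitable signs.

**Lemma 3.1.**

i) *If $N$ is the set of minus spins of $\sigma$, then $a(N)-2d|N|/L\le|\partial\sigma|-\frac12D(\sigma)$.*

ii) *Suppose that $W$ contains no straight segment of more than $p\le L/4$ sites, and let $\sigma$ be the configuration $q$ flipped on $W$. Then $|W|\le p|\partial W|$ and $q\,a(W)\le|\partial\sigma|-D(\sigma)$. If moreover $q=+$, $W\neq\emptyset$ and $W$ contains no corner of $\Lambda$, then $D(\sigma)\ge1$.*

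iii) *Assume (2.3) and $J\ge J_0$. For every number $X\le|\partial\sigma|-\frac12D(\sigma)$,*
$$(J-C_1\|\kappa\|)|\partial\sigma|-\eta X\ge(s_d+\varepsilon)|\partial\sigma|+\tfrac15JD(\sigma).$$

*Proof.* i) Let $g(1),\dots,g(L)$ be the indicator of $N$ along a lattice line. Summation by parts gives
$$g(1)+g(L)-\frac2L\sum_{t=1}^Lg(t)=\sum_{t=1}^{L-1}\Bigl(1-\frac{2t}L\Bigr)\bigl(g(t)-g(t+1)\bigr).$$
On the right, a cheap bond contributes at most $1$ and a defect at most $\frac12$. Now sum over all lines in all directions.

ii) Every maximal segment of $W$ ends in a broken bond. If $q=+$ and the segment starts at a wall, this bond is cheap. This gives both inequalities, the second being trivial for $q=-$. For the last claim, take a site of $W$ at maximal Euclidean distance from the center of $\Lambda$. It is not a corner, so it has a neighbor in $\Lambda$ farther out, and the bond between them is a defect.

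iii) Let $J'=J-C_1\|\kappa\|$. By (2.3), $J'\ge J/2$ and $J'-\eta\ge s_d+\varepsilon$. A cheap bond contributes at least $J'-\eta$. A defect contributes at least $J'-\eta/2\ge J/4$. ∎

Set $\alpha=\varepsilon/10$ and
$$w(\gamma)=\max_\pm\exp\Bigl(-(s_d+\alpha)|\gamma|-\tfrac1{10}JD(\pm\sigma^\gamma)\Bigr).$$

**Lemma 3.2.** *For $J\ge J_0$, $L\ge C$ and every bond $b$, we have $\sum_{\gamma\ni b}w(\gamma)\le C$.*

This is where $s_d$ enters. The proof is given in Appendix B.

### 3.3. Main theorem

**Theorem 3.3.** *Assume (2.3) and $J\ge J_0$. There are $C^\infty$ functions $f_\pm^{(0)},\dots,f_\pm^{(d)}$ on a neighborhood of $h_t$, independent of $L$, with the following properties. Put*
$$F_q(L,h)=\sum_{k=0}^d2^{d-k}\binom dkf_q^{(k)}(h)L^k,\qquad f_q=f_q^{(d)},\qquad\tau_q=f_q^{(d-1)}(h_t).$$

i) *For every $\lambda\ge1$ and $j\ge0$, for large $L$ and $|h-h_t|\le\lambda/L$,*
$$\Bigl|\partial_h^j\Bigl[\log Z(L,h)-\log\bigl(e^{-F_+(L,h)}+e^{-F_-(L,h)}\bigr)\Bigr]\Bigr|\le e^{-cL/\lambda}.$$

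ii) *We have $f_\pm(h_t)=f(h_t)$ and $-f_\pm'(h_t)=m_\pm=\pm1+O(\theta)$. Moreover, $\tau_+-\tau_-=\eta+O(\|\kappa\|+\theta)$.*

iii) *All derivatives of positive order of the $f_q^{(k)}$ are $O(1)$.*

Where the theorem of [BK95] also applies, our numbers $f_q^{(k)}(h_t)$ agree with theirs. To see this, fix $h$ on the side of $h_t$ where $q$ is stable. Compare the two formulas at $d+1$ consecutive values of $L\approx\lambda/|h-h_t|$, with $\lambda$ large, and let $h\to h_t$.

## 4. Proof of Theorem 3.3

We first sum over small contours. This gives an effective Hamiltonian for corner droplets and large contours, which we control by Lemmas 3.1 and 3.2. Finally we remove the dependence on the cutoff.

### 4.1. Small contours

Let $n\ge n_0$ be an integer, where $n_0$ is a large constant. Put $\ell=C_*n$, assume $L\ge10\ell$, and let
$$\mathcal U_n=\{h\in\mathbb C:|h-h_t|<\rho/n\},\qquad\rho=\alpha/(8C_*).$$
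A contour is *small* if its interior has diameter at most $\ell$ and contains no corner of $\Lambda$. A small contour is *inner* if its interior is at distance more than $R$ from $\mathbb Z^d\setminus\Lambda$. Both properties pass from $\gamma$ to any $\gamma'\prec\gamma$.

As in Pirogov–Sinai theory [PS75, Z84], define recursively
$$K_q(\gamma)=e^{-E_q(\operatorname{Int}\gamma)}\,\frac{\Xi_{-q}(\gamma)}{\Xi_q(\gamma)},\qquad\Xi_q(\gamma)=\sum_{\Gamma}\prod_{\gamma'\in\Gamma}K_q(\gamma'),\tag{4.1}$$
where $\Gamma$ runs over compatible families of contours $\gamma'\prec\gamma$. The same definition applies to finite contours in $\mathbb Z^d$. An inner contour has the same weight in $\Lambda$ as in $\mathbb Z^d$, and this weight does not involve $\eta$.

We use the cluster expansion of [KP86] in the following form. Suppose that $\sum_{\gamma\ni b}|K(\gamma)|e^{2\alpha|\gamma|}=O(\theta)$ for all $b$, and that $J$ is large. Then the partition function of any finite set of allowed contours is nonzero. Its logarithm is a sum of terms $\Phi(X)$ over clusters $X$ of allowed contours. Each $\Phi(X)$ depends analytically on the weights in $X$ and on no others, and
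$$\sum_{X\ni b}|\Phi(X)|e^{\alpha\|X\|}=O(\theta),\qquad\|X\|=\sum_{\gamma\in X}|\gamma| .\tag{4.2}$$
The *anchor* of $X$ is the lexicographically first endpoint of its bonds. By (3.4), the contours of $X$, their interiors and their $R$-neighborhoods lie within distance $C\|X\|$ of the anchor. We say that $X$ *reaches* a set if the set comes this close to the anchor. By (4.2), the clusters that reach a set of $k$ bonds have total weight $O(\theta)k$.

Let $\psi_{q,n}(h)$ be the sum of $\Phi(X)$, with weights $K_q$, over the clusters in $\mathbb Z^d$ anchored at the origin whose contours have interiors of diameter at most $\ell$. Put
$$f_{q,n}=e_q-\psi_{q,n},\qquad\Delta_n=f_{-,n}-f_{+,n}.$$

**Lemma 4.1.** *Assume (2.3) and $J\ge J_0$. There is a real $h_t$, independent of $\eta$ and $n$, such that on $\mathcal U_n$ the following hold.*

i) *For small $\gamma$, the weight $K_q(\gamma)$ is analytic, and $|K_q(\gamma)|\le\theta w(\gamma)e^{-7\alpha|\gamma|}$.*

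ii) *The logarithm of any partition function of small contours with interiors in $W$ has $h$-derivative $O(\theta)|W|$.*

iii) *We have $f_{q,n}'=-q+O(\theta)$ and $\Delta_n(h_t)=O(\theta e^{-\alpha n})$. In particular, $|\Delta_n|(\ell+1)\le\alpha$.*

The proof is given in Appendix C.

### 4.2. The effective Hamiltonian

A *skeleton* is a configuration $\xi$ without small contours. Every configuration arises from a unique skeleton by inserting small contours. If a small contour $\gamma$ is compatible with the contours of $\xi$, then by nesting $\xi$ has a constant value $\xi(\gamma)$ on $\operatorname{Int}\gamma$. We have
$$Z=\sum_\xi e^{-\mathcal H(\xi)},\qquad\mathcal H(\xi)=H(\xi)-\log\sum_\Gamma\prod_{\gamma\in\Gamma}K_{\xi(\gamma)}(\gamma),\tag{4.3}$$
where $\Gamma$ runs over compatible families of small contours that are compatible with the contours of $\xi$. Indeed, fix the outermost small contours and sum over those inside. By additivity and induction, an outermost contour contributes $e^{-E_q(\operatorname{Int}\gamma)}\Xi_{-q}(\gamma)$ to $Z$. To the sum over $\Gamma$ it contributes $K_q(\gamma)\Xi_q(\gamma)$, which is the same.

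We write $\mathcal H(q)$ for the value at the constant skeleton $q$.

**Lemma 4.2.** *Let $h\in\mathcal U_n$, let $\xi$ be a skeleton, let $q=\pm1$ and let $W=\{x:\xi_x=-q\}$. Then*
$$\Bigl|\mathcal H(\xi)-\mathcal H(q)-J|\partial\xi|-q\bigl[\Delta_n|W|-\eta a(W)\bigr]\Bigr|\le\bigl(c_R\|\kappa\|+O(\theta)\bigr)\bigl(|\partial\xi|+a(W)\bigr).\tag{4.4}$$

*Proof.* Use (3.3) for $H(\xi)-H(q)$ and expand the two logarithms. Consider a cluster that does not reach the perimeter of $W$ in $\mathbb Z^d$. If its anchor is outside $W$, it occurs in both expansions with the same weight, and cancels. If its anchor is in $W$, it consists of inner contours, with weights $K_{-q}$ in one expansion and $K_q$ in the other. These terms add up to $(\psi_{q,n}-\psi_{-q,n})|W|$, apart from clusters of $\mathbb Z^d$ that reach the perimeter. All clusters reaching the perimeter together weigh $O(\theta)(|\partial\xi|+a(W))$. ∎

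The next step eliminates the bulk field. Let $N$ be the minus set of $\xi$ and $v=|N|/L^d$. Choose $q$ so that $|W|\le L^d/2$. From the estimate (4.4) for $\xi$, subtract $|W|/L^d$ times the same estimate for the constant skeleton $-q$. The terms with $\Delta_n$ cancel. Using (3.2) and $a(\Lambda)=2dL^{d-1}$, we obtain in both cases
$$\Bigl|\mathcal H(\xi)-(1-v)\mathcal H(+)-v\mathcal H(-)-J|\partial\xi|+\eta\Bigl(a(N)-\frac{2d}L|N|\Bigr)\Bigr|\le(C_1\|\kappa\|+\alpha)|\partial\xi| .$$
Lemma 3.1 i) and iii) now give, throughout $\mathcal U_n$,
$$|e^{-\mathcal H(\xi)}|\le\max_q|e^{-\mathcal H(q)}|\;\Pi(\xi),\qquad\Pi(\xi):=\prod_{\gamma\subset\partial\xi}w(\gamma)e^{-2\alpha|\gamma|},\tag{4.5}$$
with the product over the contours of $\xi$.

A contour that is not small has $|\gamma|>n$, or lies within distance $C_*|\gamma|$ of a corner. By Lemma 3.2, the sum of $w(\gamma)e^{-\alpha|\gamma|}$ over all such contours is at most $C+CL^de^{-\alpha n}$. Therefore
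$$\sum_{\xi:\,|\partial\xi|\ge k}\Pi(\xi)\le2e^{-\alpha k}\exp\bigl(C+CL^de^{-\alpha n}\bigr).\tag{4.6}$$

### 4.3. Corner droplets

If a skeleton has $|\partial\xi|\le n$, each of its contours surrounds a corner. Such a skeleton equals a constant $q$ at distance more than $\ell$ from the corners. Let $\mathcal S_{q,n}$ be the set of these skeletons, including the constant one. By (4.4), (3.2), Lemma 3.1 ii) and iii), and Lemma 4.1 iii),
$$|e^{\mathcal H(q)-\mathcal H(\xi)}|\le\Pi(\xi)\qquad(\xi\in\mathcal S_{q,n}).\tag{4.7}$$

Let $\mathcal H_n$ be obtained from $\mathcal H$ by dropping the clusters with $\|X\|>n$. Then $\mathcal H_n-\mathcal H=O(L^de^{-\alpha n})$. Define
$$G_{q,n}(L,h)=\mathcal H_n(q),\qquad\zeta_{q,n}(h)=\sum_{\xi\in\mathcal S_{q,n}}e^{\mathcal H_n(q)-\mathcal H_n(\xi)} .$$
Take $L\ge C_2n$, with $C_2\ge 10C_*$ a large integer constant.

* The function $\zeta_{q,n}$ involves only neighborhoods of size $O(n)$ of the corners, so it does not depend on $L$. For real $h$ it is at least $1$.
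* The function $G_{q,n}$ is a polynomial in $L$ of degree at most $d$, with leading coefficient $f_{q,n}+O(e^{-\alpha n})$. Indeed, a cluster or interaction term is close to at most one wall in each direction. In the remaining directions it can be translated without changing its weight, and the number of translates is a product of factors $L-\text{const}$.

If in addition $L^de^{-\alpha n}\le1$, then (4.5)–(4.7) give $\zeta_{q,n}=O(1)$ and
$$Z=\sum_q\zeta_{q,n}e^{-G_{q,n}}+O(L^de^{-\alpha n})\max_q|e^{-G_{q,n}}|\qquad\text{on }\mathcal U_n .\tag{4.8}$$

### 4.4. Meta-stable free energies

Let $g_n$ denote $\zeta_{q,n}$, or one of the coefficients of the polynomial $G_{q,n}-H(q)$. Compare the cutoffs $n$ and $n+1$ at the $d+1$ consecutive values of $L$ starting from $C_2(n+1)$. By (4.2), (4.6), (4.7) and polynomial interpolation,
$$|g_{n+1}-g_n|\le Ce^{-cn}\quad\text{on }\mathcal U_{n+1},\qquad g_{n_0}=O(1).$$
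Let $\Theta$ be a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For real $h$ with $|h-h_t|<\rho/(2n_0)$, put
$$g(h)=g_{n_0}(h)+\sum_{n>n_0}\Theta\bigl(n(h-h_t)/\rho\bigr)\bigl(g_n(h)-g_{n-1}(h)\bigr).$$
By Cauchy's estimates, $g$ is $C^\infty$ with derivatives $O(1)$. Moreover, $g-g_n$ and its derivatives are $O(e^{-cn})$ for $|h-h_t|\le\rho/(4n)$.

This defines polynomials $G_q(L,h)$ and functions $\zeta_q(h)$. Since $g(h)$ is a convex combination of the $g_n(h)$, or their limit, we have $\zeta_q\ge1$. We set $F_q=G_q-\log\zeta_q$. Statement iii) follows.

To prove i), take $n=\lfloor c'L/\lambda\rfloor$ with $c'=\min(\rho/4,1/C_2)$. By Lemma 4.1 ii), $G_{q,n}$ varies by $O(1)$ on a complex disc of radius $L^{-d}$ around $h$. Cauchy's estimate on this disc extends (4.8) to derivatives, at the price of powers of $L$. Replacing $G_{q,n},\zeta_{q,n}$ by $G_q,\zeta_q$ costs another exponentially small error. This proves i).

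To prove ii), note first that Lemma 4.1 iii) gives $f_+(h_t)=f_-(h_t)$ and $f_q'(h_t)=-q+O(\theta)$. Next fix a real $h\ne h_t$ close to $h_t$, take $n=\lfloor\rho/(4|h-h_t|)\rfloor$, and let $L\to\infty$. The bound $Z\ge\max_qe^{-\mathcal H(q)}$, together with (4.5) and (4.6), gives
$$f(h)=\min_qf_q(h)+O(e^{-c/|h-h_t|}).$$
Hence $f(h_t)=f_\pm(h_t)$, and the one-sided derivatives of $f$ at $h_t$ are $f_\pm'(h_t)$. The estimate on $\tau_+-\tau_-$ is (4.4) with $W=\Lambda$ and $h=h_t$. ∎

## 5. Proof of Theorem A

Put $\Delta F(L)=F_+(L,h_t)-F_-(L,h_t)$ and $y=(F_--F_+)/2$. In the window $|h-h_t|\le\lambda/L$, we have $y'=\hat mL^d(1+O(\lambda/L))$, and the higher derivatives of $y$ are $O(L^d)$. For large $L$, $\Delta F(L)=O(1+\eta+\|\kappa\|)L^{d-1}$. Thus $y$ has a unique zero $h_L$, it lies in the middle half of the window, and
$$h_L-h_t=\frac{\Delta F(L)}{2\hat mL^d}\bigl(1+O(\lambda/L)\bigr),\qquad y=\hat mL^d(h-h_L)\bigl(1+O(\lambda/L)\bigr).\tag{5.1}$$
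By Theorem 3.3, $\log Z=-\frac12(F_++F_-)+\log(2\cosh y)$, up to an error that is exponentially small with its derivatives. Differentiating, we get
$$m=\tfrac12(m_++m_-)+\hat m\tanh y+O(\lambda/L),\tag{5.2}$$
$$c_j=(y')^j(\log\cosh)^{(j)}(y)+O(L^{(j-1)d})\cosh^{-2}y+O(L^d),\qquad j\ge2.\tag{5.3}$$

Outside the window, monotonicity of $m$ gives $|m|\ge1-O(\theta)$. There $\chi\le L^d(1-m^2)=O(\theta)L^d$. By (5.3) with $j=2$, the global maximum of $\chi$ is therefore attained inside the window, at a point with $|y|\le1$. At this point $c_3=0$, which forces $y=O(L^{-d})$. Thus $h_\chi=h_L+O(L^{-2d})$, and (2.6) follows.

A relative change $O(\lambda/L)$ of the argument changes $\tanh$ and $\cosh^{-2}$ by $O(\lambda/L)$, uniformly on $\mathbb R$. So (5.1)–(5.3) give (2.4) and (2.5).

It remains to treat $U$. For $|y|\ge1$ we have $(\log\cosh)^{(4)}(y)=2(3\tanh^2y-1)\cosh^{-2}y\ge\cosh^{-2}y$, and so $c_4\ge-CL^d$. Conditioning on all spins outside a sublattice of spacing $R+1$ shows that $c_2/L^d$ is bounded below in the window, uniformly in $L$. Hence $U\le o(1)$ for $|y|\ge1$. For $|y|\le1$, (5.3) gives
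$$U=\tfrac23(1-2\sinh^2y)+O(L^{-d}),\qquad\partial_hU=-\tfrac43\,y'\sinh2y+O(1).$$
A maximizer therefore has $y=O(L^{-d})$. ∎

## 6. Proof of Theorems B and C

### 6.1. Proof of Theorem B

For arbitrary $\eta$ we sum only over *inner* contours. In this section, a skeleton is a configuration without inner contours, and $\mathcal H$ is defined by (4.3) with inner contours only. Their weights do not depend on $\eta$, so Lemma 4.1 with $\eta=0$ applies to them if $b_0$ is small. The proofs of (4.3) and (4.4) then hold unchanged for every $\eta$.

Fix $\lambda\ge2dJ$ and take $n=\lfloor c'L/\lambda\rfloor$ as before. A contour of a skeleton now has $|\gamma|>n$, or contains one of the $O(L^{d-1})$ bonds within distance $R+1$ of the walls. The usual Peierls count gives
$$\sum_\xi e^{-C|\partial\xi|}\le e^{O(L^{d-1})},\qquad\sum_\xi e^{-J|\partial\xi|/2}\le e^{O(\theta)L^{d-1}}.\tag{6.1}$$

Let $h$ be real with $|h-h_t|\le2dJ/L$. Write $P$ for the plus set of $\xi$, and put $v=|P|/L^d$ and
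$$\omega=L\Delta_n-2d\bar\eta=(2+O(\theta))L(h-h_t)-2d\bar\eta+o(1).$$
By (4.4),
$$\mathcal H(\xi)-\mathcal H(-)=J|\partial\xi|+\eta a(P)-\Delta_n|P|+O(\|\kappa\|+\theta)(|\partial\xi|+L^{d-1}).\tag{6.2}$$
The first three terms on the right add up to at least $\mathcal E-\omega vL^{d-1}$, where
$$\mathcal E=(J-\bar\eta)|\partial\xi|+\bar\eta\bigl(|\partial\xi|+a(P)-2dvL^{d-1}\bigr).$$
By (3.1) and $v^{1-1/d}-v\ge v(1-v)/d$, we have $\mathcal E\ge Jv(1-v)L^{d-1}$. Also $|\partial\xi|\le\mathcal E/J+2dL^{d-1}$. For small $\delta$, the error in (6.2) and the term $C|\partial\xi|$ needed in (6.1) are therefore at most $\mathcal E/2+C\delta JL^{d-1}$. So for any set $\mathcal B$ of skeletons,
$$\sum_{\xi\in\mathcal B}e^{\mathcal H(-)-\mathcal H(\xi)}\le\exp\Bigl(L^{d-1}\Bigl[C\delta J+\max_{\mathcal B}\bigl(\omega v-\tfrac12Jv(1-v)\bigr)\Bigr]\Bigr).\tag{6.3}$$

For lower bounds we use two skeletons. The constant skeleton $-1$ contributes $1$. Let $B=\Lambda$ if $\eta\le J$, and $B=\{2,\dots,L-1\}^d$ otherwise. The skeleton with $P=B$ contributes at least $\exp((\omega-C\delta J)L^{d-1})$.

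Let $Z_-$ and $Z_+$ be the parts of $Z$ with $v\le C_3\delta$ and $v\ge1-C_3\delta$, respectively. We choose the constant $C_3$ large, and then $b_0$ and $1/J_0$ small. Since $\omega v\le\max(\omega,0)$, (6.3) shows that all other skeletons carry at most a fraction $e^{-L^{d-1}}$ of $Z$.

By Lemma 4.1 ii) and Cauchy's estimate,
$$-\partial_h\mathcal H(\xi)=(2v-1+O(\theta))L^d,\qquad\partial_h^2\mathcal H(\xi)=O(L^{d+1})=o(L^{2d}).$$
Put $y=\frac12\log(Z_+/Z_-)$. Differentiating (4.3) once and twice, we obtain
$$y'=(1+O(\delta))L^d,\qquad m=\tanh y+O(\delta),\qquad L^{-d}\chi=\cosh^{-2}y+O(\delta).$$
By (6.3) and the two lower bounds, $y$ has the sign of $\omega$ once $|\omega|\ge C\delta J$. Hence $y$ has a unique zero $h^*$, which satisfies (2.7). Moreover $y=(1+O(\delta))L^d(h-h^*)$, which gives (2.8) in the window. Outside the window, (2.8) follows from the monotonicity of $m$ and from $\chi\le L^d(1-m^2)$. ∎

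### 6.2. Proof of Theorem C

Let $\kappa=0$ and $R=1$. We keep the notation of Section 6.1, with $\lambda=J^{d+2}$. Put $A_r=d\,r^{d-1}/(d-1)!$ and $\mathbb N=\{1,2,\dots\}$. The following lemma is proven in Appendix A.

**Lemma 6.1.** *As $r\to\infty$, at least $\exp((s_d-o(1))A_r)$ down-sets $Y$ of $\mathbb N^d$ are contained in $\{\sum x_i\le r\}$.*

*The gain from a filled corner.* Each such $Y$ has at most $A_r$ wall contacts and at most $r^d$ sites. Let $r\le L/4$, and let $P$ be $B$ with a copy of $Y$ removed at one corner. Two broken bonds on the same lattice line are then at least $L/2$ apart, so this configuration is a skeleton. For both choices of $B$,
$$J|\partial\xi|+\eta a(P)\le2d\bar\eta L^{d-1}+(J-\bar\eta)A_r\le2d\bar\eta L^{d-1}+(s_d-\varepsilon)A_r .$$
For $|h|\le2dJ/L$ we have $|\Delta_n|\le6dJ/L$. Take $r=\lfloor cL/J\rfloor$, with $c$ so small that $6dJr^d/L\le\varepsilon A_r/4$. Summing over $Y$ and using (6.2), we get for large $J$
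$$Z_+\ge\exp\bigl(-\mathcal H(-)+(\omega+cJ^{1-d})L^{d-1}\bigr).\tag{6.4}$$

*Proof of (2.9).* The skeletons in $Z_-$ have $v=O(1/J)$. By (3.1) and (3.2), $|P|/L\le Cv^{1/d}|\partial\xi|$, and so $|\Delta_n||P|\le J|\partial\xi|/4$. Then (6.1) and (6.2) give
$$Z_-\le\exp\bigl(-\mathcal H(-)+O(\theta)L^{d-1}\bigr).$$
Comparing with (6.4), we find $\omega\le-cJ^{1-d}$ at $h^*$. Since $|h_\chi-h^*|\le L^{-d}$, this proves (2.9).

*Proof of (2.10).* By the FKG inequality, $m$ is nonincreasing in $\eta$. We may therefore assume $\eta=J-g$, with $g=s_d-\varepsilon>0$. The function
$$\Psi(x)=L^{1-d}\log Z(L,x/L)+Lf(0)+d\eta-m^*x$$
is convex, and $\Psi'(x)=m(L,x/L)-m^*$. The cluster expansion gives $\mathcal H(+)=f_{+,n}L^d+(d\eta+O(\theta))L^{d-1}$, and Section 4.4 gives $f_{+,n}(x/L)=f(0)-m^*x/L+o(1/L)$. Hence, for $0\le x\le\lambda$ and large $L$,
$$\Psi(x)=L^{1-d}\log\sum_\xi e^{\mathcal H(+)-\mathcal H(\xi)}+O(\theta).\tag{6.5}$$
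Since $\mathcal H(-)-\mathcal H(+)=(\omega+O(\theta))L^{d-1}$, the bound (6.4) gives $\Psi(2dJ)\ge cJ^{1-d}$. We claim that
$$\Psi(J^{d+2})\le CJ^{-d}.\tag{6.6}$$
Convexity then gives $\Psi'(2dJ)\le-cJ^{-2d-1}$, which is (2.10).

To prove (6.6), let $h=J^{d+2}/L$ and $p=\lceil\eta/\Delta_n\rceil\le J^{-d-1}L+1$. Call a site on a wall *regular* if it is at distance more than $p+10$ from all other walls. From each regular site draw the normal segment of $p$ sites. These segments are disjoint, and segments from different walls are more than $10$ apart.

If a regular site belongs to the minus set $N$, then either its whole segment lies in $N$, or the segment contains a broken bond. In the second case we *mark* the first such bond. Since $\eta\le\Delta_np$,
$$\eta a(N)\le\Delta_n|N|+\eta\,\#\{\text{marked bonds}\}+C\eta pL^{d-2}.$$
Let $u(\xi)$ be the number of unmarked broken bonds. By (4.4),
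$$\mathcal H(\xi)-\mathcal H(+)\ge\tfrac g2|\partial\xi|+\eta\,u(\xi)-CJ^{-d}L^{d-1}.\tag{6.7}$$

Each bond $b$ belongs to a *planar cut*, consisting of its translates perpendicular to $b$. Call $b\in\gamma$ *flat* if $\gamma$ agrees with this cut on the bonds adjacent to $b$. Let $k(\gamma)$ be the number of non-flat bonds of $\gamma$, or $1$ if there are none.

Suppose that all broken bonds within distance $3$ of a broken bond $b$ are marked. They are then parallel, with at most one on each line. So near $b$ the configuration depends on one coordinate only and changes sign once, and $b$ is flat. A contour with only flat bonds is a whole planar cut, which contains unmarked bonds. Therefore $\sum_\gamma k(\gamma)\le Cu(\xi)$.

A contour can be explored from one of its bonds by listing, for each bond found, the adjacent bonds of the contour. There is one possible list at a flat bond, and at most $C$ at any other bond. Thus
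$$\sum_{\gamma\ni b,\ |\gamma|=j}e^{-cJk(\gamma)}\le e^{-cJ/2}\bigl(1+Ce^{-cJ/2}\bigr)^j\le e^{-cJ/2}e^{gj/4}.$$
Recall that a contour of a skeleton is longer than $n$ or comes close to a wall. The sum of $e^{-g|\gamma|/2-cJk(\gamma)}$ over all such contours is therefore at most $Ce^{-cJ/2}L^{d-1}$. Exponentiating this bound and using (6.5) and (6.7), we obtain (6.6). ∎

## Appendix A: Entropy of stepped surfaces

We use the following observation twice. The *staircase* from $x$ is the path with steps $e_1,\dots,e_d$ (the unit vectors), repeated periodically. It passes through the points $x+t\mathbf 1$, $t\ge0$. Staircases from points that differ modulo $\mathbb Z\mathbf 1$ have no bond in common.

**Lemma A.1.** *For a down-set $Y$ of $Q=\{1,\dots,K\}^d$, let $b(Y)$ be the number of bonds between $Y$ and $Q\setminus Y$. Then $\sum_Ye^{-s_db(Y)}\le e^{o(K^{d-1})}$.*

*Proof.* Let $Y\neq\emptyset$. Let $\phi$ be the height function of the down-set of $\mathbb Z^d$ generated by $Y$, and put $p(u)=u+\phi(u)\mathbf 1$. Partition $\mathbb Z^{d-1}$ into cubes $T$ of side $k=\lfloor\sqrt K\rfloor$. Call $T$ *full* if $p(u)$ and $p(u)+\mathbf 1$ lie in $Q$ for all $u\in T$. The staircase between these two points contains a bond counted in $b(Y)$. So there are at most $b(Y)/k^{d-1}$ full cubes.

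Let $Q'$ be the set of sites at distance more than $dk+1$ from the complement of $Q$. If $T$ is not full, then $p(u)\notin Q'$ for all $u\in T$, because $p$ varies by at most $dk$ on $T$. In that case the indicator of $Y$ is constant on $Q'\cap(u+\mathbb Z\mathbf 1)$, and equals its value at the next site of this diagonal line, which lies in $Q\setminus Q'$.

Thus $Y$ is determined by the following data.

* The set $Y\setminus Q'$. The layer $Q\setminus Q'$ is a union of $O(kK^{d-2})$ lattice lines, with $K+1$ possibilities on each.
* The list of full cubes and one height in each. This leaves $\exp O((K/k)^{d-1}\log K)$ possibilities.
* One of $\mathcal N_k$ patterns in each full cube.

Since $b(Y)\le dK^{d-1}$, (2.2) bounds the number of $Y$ with $b(Y)=b$ by $\exp(s_db+o(K^{d-1}))$, uniformly in $b$. ∎

**Proof of Lemma 6.1.** The reflections in the hyperplanes $x_i-x_j\in k\mathbb Z$ generate an affine Weyl group $\mathcal G$. They preserve $\mathbb Z^d$, its order, the vector $\mathbf 1$ and the sum $\sum x_i$. Every orbit meets the prism
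$$\mathcal A=\{x:x_1\ge\dots\ge x_d\ge x_1-k\}$$
exactly once, and distinct images $g\mathcal A$ meet only along their boundaries [H90, Ch. 4]. Along a bond, each difference $x_i-x_j$ changes by at most one. Hence every bond lies in some $g\mathcal A$. In the coordinates $u_i=x_i-x_d$, the cross-section of each prism has volume $V_k=k^{d-1}/(d-1)!$.

A *pattern* is a set $S\cap\mathcal A$, where $S$ is a down-set with $\phi_S(0)=0$. A cube of side $K$ in $\mathbb Z^{d-1}$ is covered by $(1+o(1))K^{d-1}/V_k$ cross-sections, which can be ordered so that each after the first shares a lattice point with an earlier one. By (2.2), there are therefore at least $e^{s_dV_k}$ patterns. The heights on the boundary of $\mathcal A$ can be chosen in $\exp O(k^{d-2}\log k)$ ways. So a family of $\exp((s_d-o_k(1))V_k)$ patterns agree on that boundary.

In each $g\mathcal A$, place the image under $g$ of any pattern from this family. The pieces agree on overlaps. Their union is a down-set, because every bond lies in one prism. Its surface stays within $O(k)$ of the plane $\sum x_i=0$.

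Translate it along $\mathbf 1$ so that the surface lies between the levels $\sum x_i=r-O(k)$ and $\sum x_i=r$, and intersect with $\mathbb N^d$. The simplex $\{x\ge0,\ \sum x_i=r\}$ has volume $A_r$ in the coordinates $u$. So for $(1-o_r(1))A_r/V_k$ prisms, the part between the two levels lies in $\mathbb N^d$, and different choices in these prisms give different sets $Y$. Let $r\to\infty$ and then $k\to\infty$. ∎

## Appendix B: Proof of Lemma 3.2

We cover a contour by cells. Away from the walls, Lemma A.1 bounds the entropy of a cell. Along walls and edges we use long thin cells, whose entropy is negligible.

**Cells.** Let $k_1$ be a large integer, and put $k_{j+1}=k_j^d$ for $1\le j<d$. Assume $L\ge100k_d$. The *type* of a site $x$ is the largest $j\in\{0,\dots,d\}$ such that at least $j$ of the numbers $t_i(x)$ are at most $k_j$; the condition is empty for $j=0$. By maximality, there is a set $I$ of exactly $j$ indices with $t_i(x)\le k_j$ for $i\in I$, and $t_i(x)>k_{j+1}$ for $i\notin I$.

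The *cell* $Q(x)\ni x$, of type $j$, is a product of intervals. For $i\in I$ we take the $k_j$ sites next to the nearby wall. For $i\notin I$ we take the interval $(sk_{j+1},(s+1)k_{j+1}]$, $s\in\mathbb Z$, that contains $x_i$. Cells lie in $\Lambda$, and distinct cells of type $0$ are disjoint cubes of side $k_1$. Each cell is within distance $R$ of at most $M=(3k_d+2R)^d$ cells.

Let $\sigma=\pm\sigma^\gamma$ with $\gamma\ni b$. A cell is *active* if it equals $Q(x)$ for an endpoint $x$ of a bond of $\gamma$. The list of active cells, with the spins in them, determines $\gamma$ and hence $\sigma$. The active cells form an $R$-connected family containing a prescribed cell. There are at most $M^{2p}$ such families with $p$ members.

An active cell is *good* if its type is less than $d$ and there is no defect within distance $2k_d$ of it. Otherwise it is *bad*. There are at most $M'(D(\sigma)+1)$ bad cells, where $M'$ depends only on $k_1$ and $d$. Put $\mu(Q)=k_1^{d-1}$ for type $0$, and $\mu(Q)=k_{j+1}^{d-j}$ for type $1\le j<d$.

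**Each good cell has many broken bonds nearby.** We claim that
$$c_d\sum_{Q\text{ good}}\mu(Q)\le|\gamma|,\tag{B.1}$$
with $c_d>0$ depending only on $d$.

Let $Q=Q(x)$ be good of type $j$, where $x$ is an endpoint of a broken bond, and write $k=k_{j+1}$. Reflect the coordinates so that $t_i(x)=x_i$ for all $i$. In the box of sites within distance $k+1$ of $x$, all broken bonds are cheap. So the minus spins form a down-set of this box.

Let $y$ be the minus end of the broken bond at $x$. Let $v$ range over the integer vectors with $v_i=0$ for $i\in I$ and $0\le v_i<k$ for $i\notin I$. If $j=0$, require also $v_1=0$. There are $\mu(Q)$ such vectors, and they are distinct modulo $\mathbb Z\mathbf 1$.

The sites $y-v$ and $y-v+k\mathbf 1$ lie in the box. The first is minus. The second is plus, because it is at least $y+\mathbf 1$. The staircases between them therefore contain $\mu(Q)$ distinct broken bonds, all within distance $k+1$ of $Q$. The number of cells of type $j$ this close to a given bond is bounded in terms of $d$. This proves (B.1).

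**Entropy of a good cell.** After one of $2^d$ reflections, the minus spins in a good cell form a down-set. Let the type be $j\ge1$, and write $k=k_{j+1}$. The cell is a union of $k_j^jk^{d-j-1}\le k^{-1/d}\mu(Q)$ lines of $k$ sites, with $k+1$ possibilities on each. So it has $e^{o(\mu(Q))}$ possible configurations as $k_1\to\infty$.

For type $0$, let $b_Q$ be the number of broken bonds inside $Q$. By Lemma A.1, the sum of $e^{-s_db_Q}$ over the possible configurations is $e^{o(\mu(Q))}$.

**Summation.** Cells of type $0$ are disjoint, so $\sum b_Q\le|\gamma|$. Together with (B.1), this shows that for any $A>0$,
$$e^{-(s_d+\alpha)|\gamma|-AD(\sigma)}\le e^A\prod_{Q\text{ good, type }0}e^{-s_db_Q}\prod_{Q\text{ good}}e^{-\alpha c_d\mu(Q)}\prod_{Q\text{ bad}}e^{-A/M'} .$$
Fix the active cells. Sum separately, in each of them, over the label good or bad and over the spins. Since $\mu(Q)\ge k_1$, for large $k_1$ each cell contributes at most
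$$e^{-\alpha c_dk_1/2}+2^{k_d^d}e^{-A/M'} .$$
Now $M$ is polynomial in $k_1$. We can therefore choose first $k_1$ and then $A$, depending only on $d,R,\varepsilon$, so that this is at most $\frac12M^{-2}$. The sum over all families of active cells is then at most $e^A$. The lemma follows for $J\ge10A$. ∎

## Appendix C: Inductive proof of Lemma 4.1

**The point $h_t$.** We use the fixed point construction of [PS75]. Consider translation invariant weights on the contours of $\mathbb Z^d$ with $0\le K(\gamma)\le e^{-J|\gamma|/4}$. The cluster expansion gives
$$\log\Xi(K;\gamma)=\psi(K)|\operatorname{Int}\gamma|+\beta(K;\gamma),\qquad|\beta(K;\gamma)|\le O(\theta)|\gamma|,$$
where $\psi(K)$ is the sum over the clusters anchored at the origin. On pairs $(K_+,K_-)$ of such weights, consider the map
$$K_q(\gamma)\mapsto\exp\bigl(-J|\gamma|-r_q(\operatorname{Int}\gamma)+\beta(K_{-q};\gamma)-\beta(K_q;\gamma)\bigr).$$
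Since $c_R\|\kappa\|\le J/2$, it maps this convex set into itself. In the product topology the set is compact, and the map is continuous by the uniform convergence of the expansion. The Schauder–Tychonoff theorem gives a fixed point.

Put $\psi_q=\psi(K_q)$, and define $h_t$ by $e_+-\psi_+=e_--\psi_-$. By (3.3), the fixed point solves the recursion (4.1) in $\mathbb Z^d$ at $h=h_t$. Only clusters with $\|X\|>n$ distinguish $\psi_q$ from $\psi_{q,n}(h_t)$. Hence $\Delta_n(h_t)=O(\theta e^{-\alpha n})$.

**Small contours at $h_t$.** We show, by induction on the size of $W=\operatorname{Int}\gamma$, that
$$K_q(\gamma)\le\theta w(\gamma)e^{-8\alpha|\gamma|}\qquad\text{at }h=h_t.\tag{C.1}$$
By the inductive assumption and Lemma 3.2, the expansions of $\log\Xi_\pm(\gamma)$ converge. The clusters that do not reach the perimeter of $W$ in $\mathbb Z^d$ are the same as in $\mathbb Z^d$, and have the same weights. By (3.2), we get $\log\Xi_q(\gamma)=\psi_q|W|+O(\theta)|\gamma|$. The volume terms in (4.1) now cancel, and
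$$-\log K_q(\gamma)\ge(J-C_1\|\kappa\|-\alpha)|\gamma|-q\eta\,a(W).$$
For $q=+$, Lemma 3.1 ii) and iii) bound the right side below by $(s_d+9\alpha)|\gamma|+\frac15JD(\sigma^\gamma)$. Moreover $D(\sigma^\gamma)\ge1$, because $W$ contains no corner. This gives (C.1). For $q=-$, the right side is at least $(J/2-\alpha)|\gamma|$, which gives (C.1) because $D\le|\gamma|$.

**Complex fields.** By a second induction, we prove statement i) together with
$$|\partial_h\log K_q(\gamma)|\le3|\operatorname{Int}\gamma|\qquad\text{on }\mathcal U_n.\tag{C.2}$$
Consider a partition function of contours with interiors in $W$ that satisfy i) and (C.2). It is analytic and nonzero. Its logarithmic derivative is a sum over contours $\gamma'$ of $\partial_hK(\gamma')$ times a ratio of partition functions, and by (4.2) the ratio has modulus at most $e^{O(\theta)|\gamma'|}$. Each $\gamma'$ has a bond touching $W$, and $|\operatorname{Int}\gamma'|\le C|\gamma'|^d$. By Lemma 3.2, the logarithmic derivative is $O(\theta)|W|$.

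Apply this to $\Xi_\pm(\gamma)$, with $W=\operatorname{Int}\gamma$. Then (4.1) gives $\partial_h\log K_q(\gamma)=(-2q+O(\theta))|W|$, which proves (C.2). Since $|W|\le(\ell+1)|\gamma|$, integrating (C.2) from $h_t$ changes $\log K_q(\gamma)$ by at most $\alpha|\gamma|$. With (C.1), this proves i) and closes the induction.

The derivative estimate just given is statement ii). Applying it to large boxes in $\mathbb Z^d$ and dividing by the volume, we get $\psi_{q,n}'=O(\theta)$. Hence $|\Delta_n|\le4\rho/n\le\alpha/(\ell+1)$ on $\mathcal U_n$, which completes the proof of iii). ∎
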